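# Dimension in Complexity Classes by Greedy Choice

Claude

*Autonomous unpublished manuscript*

**Abstract**

Short proofs, starting from the definitions, are given for the three principal theorems of Lutz's *Dimension in Complexity Classes*. One is the characterization of Hausdorff dimension by gales. The other two are exact dimension calculations:

1. The languages of lower asymptotic density at most $\alpha\le\frac12$ have dimension $\mathcal H(\alpha)$, the binary entropy of $\alpha$, in E and in $\mathrm E_2$.

2. For $0\le\alpha\le1$, the languages with circuits of at most $\alpha\frac{2^n}{n}$ gates have dimension $\alpha$ in ESPACE.

The lower bounds are the difficult part of these calculations. We obtain both from one greedy rule, which chooses each bit of a language so as to minimize a two-term potential. The rule needs no Kraft inequality, Stirling estimate, law of large numbers, or exact computation of gales. It also shows that the second class has dimension at least $\alpha$ in E.

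## 1 Introduction

In 2000, Lutz [13] showed that Hausdorff dimension in the Cantor space can be expressed in terms of betting strategies called *gales*. By requiring these strategies to be computable within a resource bound $\Delta$, he assigned to each set $X$ of languages a dimension $\dim(X\mid R(\Delta))$ inside the associated complexity class $R(\Delta)$. He then proved that

$$\dim(\mathrm{FREQ}(\le\alpha)\mid \mathrm E)=\dim(\mathrm{FREQ}(\le\alpha)\mid \mathrm E_2)=\mathcal H(\alpha)$$

for $\alpha\in[0,\frac12]$, and that

$$\dim(\mathrm{SIZE}(\alpha\tfrac{2^n}{n})\mid\mathrm{ESPACE})=\alpha$$

for $\alpha\in[0,1]$.

To bound such a dimension from below, one must take an arbitrary $\Delta$-computable gale and construct, within the same resource bound, a member of $X$ that defeats it. In [13] this is done twice. For frequencies, the construction searches through blocks of logarithmic length with a prescribed number of 1's. Its analysis uses Stirling's formula, consequences of a generalized Kraft inequality, and a lemma that makes gales exactly computable. For circuits, a second construction searches through entire truth tables and invokes Lupanov's theorem [10].

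Later work offers another route to frequency results, through sequences that are random for a biased coin [1, 14]. This route needs an effective law of large numbers or a large deviation bound, and then a diagonalization to place a suitable sequence in $R(\Delta)$. The general frequency theorems of Gu and Lutz [7] concern Hausdorff, packing, and finite-state dimensions, and so do not supply witnesses in $R(\Delta)$. The recent strengthening of the circuit theorem by Hitchcock, Sekoni, and Shafei [9] takes its lower bound from [13].

In this paper we replace these arguments by a single inequality. Let $\nu_\alpha(w)$ be the probability of $w$ under a coin of bias $\alpha$, and let $D_\alpha(w)$ be the number of 1's in $w$ minus its expected value. Given a $t$-gale $d$, consider the potential

$$\Phi(w)=\frac{d(w)}{2^{t|w|}\nu_\alpha(w)}+D_\alpha(w)^2 .$$

One more toss of the coin raises $\Phi$ by at most $\frac14$ on average. If we always append the bit with the smaller potential, then $\Phi$ grows at most linearly. The bound on the second term forces the frequency of 1's to converge to $\alpha$. The bound on the first term then forces $d$ to tend to 0 whenever $t<\mathcal H(\alpha)$. A second moment suffices because the greedy path satisfies the bound at every length, so there are no failure probabilities to add up.

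The circuit theorem then needs no diagonalization of its own. Its lower bound follows from the inclusion

$$\mathrm{FREQ}(\beta)\subseteq\mathrm{SIZE}(\alpha\tfrac{2^n}{n})\qquad\text{for }\mathcal H(\beta)<\alpha,$$

which we prove directly.

We prove Theorems 3.6, 5.3, and 6.5 of [13] at full strength, without using any lemma of that paper or quoting any circuit-size bound. The substantial simplification is in the two lower bounds. The gale characterization and the upper bounds already had short proofs, and for these we claim only to have streamlined known ideas. Sources for the ingredients are given at the ends of sections 3, 5, and 6.

## 2 Preliminaries

Logarithms are base 2, $\lambda$ is the empty string, and $\#(b,w)$ is the number of occurrences of the bit $b$ in $w$. A language is identified with its characteristic sequence, which is the concatenation of its *truth tables* at lengths $n=0,1,2,\ldots$, the table at length $n$ having $2^n$ bits. The set of all languages is $\mathbf C$. We write $w\sqsubseteq A$ if $w$ is a prefix of $A$, and we put $\mathbf C_w=\{A\in\mathbf C\mid w\sqsubseteq A\}$. Limits over $w\sqsubseteq A$ are taken as $|w|\to\infty$.

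The resource bounds are those of [12, 13]. Let $G_0$ consist of the growth rates that are $O(n)$, and let $G_{i+1}$ consist of those eventually bounded by $2^{g(\log n)}$ for some $g\in G_i$. The symbol $\Delta$ stands for any of the following classes of functions on strings:

- all, the class of arbitrary functions;
- comp, the class of computable functions;
- $\mathrm p_i$ or $\mathrm p_i\mathrm{space}$, for $i\ge1$, the functions computable in $G_i$ time or $G_i$ space, with the output counted as space.

We abbreviate $\mathrm p=\mathrm p_1$ and $\mathrm{pspace}=\mathrm p_1\mathrm{space}$. Each $\Delta$ contains p and is closed under polynomial-time computations that make a bounded number of calls to functions in $\Delta$.

A *constructor* is a function $\delta$ that properly extends every string. Its *result* is the language having every iterate $\delta^n(\lambda)$ as a prefix. The results of the constructors in $\Delta$ form the class $R(\Delta)$. In the usual notation, $R(\mathrm{all})=\mathbf C$, $R(\mathrm p)=\mathrm E$, $R(\mathrm p_2)=\mathrm E_2$, and $R(\mathrm{pspace})=\mathrm{ESPACE}$.

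A nonnegative real number, or a nonnegative real function on strings, is $\Delta$-*computable* if some function in $\Delta$, given $r$ in unary, approximates it to within $2^{-r}$ by nonnegative rationals.

## 3 Gales and Covers

**Definition.** *For $s\ge0$, an $s$-gale is a function $d:\{0,1\}^*\to[0,\infty)$ with*
$$d(w0)+d(w1)=2^sd(w)$$
*for all $w$. Its success set $S^\infty[d]$ consists of the languages on whose prefixes $d$ is unbounded.*

**Observation 3.1.**

1. *If $\mu$ is a finite measure on $\mathbf C$, then $d(w)=2^{s|w|}\mu(\mathbf C_w)$ is an $s$-gale.*
2. *If $d$ is an $s$-gale, then $\sum_{|w|=n}d(w)=2^{sn}d(\lambda)$ for all $n$.*

The first statement is the additivity of $\mu$, and the second follows by induction on $n$.

A *cover* of $X\subseteq\mathbf C$ is a prefix-free set of strings that contains a prefix of every member of $X$. Let $H^s_k(X)$ be the infimum of $\sum_{w\in B}2^{-s|w|}$ over the covers $B$ of $X$ whose strings all have length at least $k$, and let $H^s(X)=\lim_{k\to\infty}H^s_k(X)$.

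**Definition.** *The Hausdorff dimension of $X$ is $\dim_H(X)=\inf\{s\ge0\mid H^s(X)=0\}$.*

**Notation.** $\mathcal G(X)$ is the set of $s\ge0$ such that $X\subseteq S^\infty[d]$ for some $s$-gale $d$.

**Theorem 3.2** (Lutz [13, Theorem 3.6]). *Every $X\subseteq\mathbf C$ satisfies $\dim_H(X)=\inf\mathcal G(X)$.*

***Proof:*** Suppose that $H^s(X)=0$. For each $r\in\mathbb N$, choose a cover $B_r$ of $X$ with $\sum_{w\in B_r}2^{-s|w|}\le4^{-r}$. For each $r$ and each $w\in B_r$, place mass $2^{r-s|w|}$ at the point $w000\cdots$. The total mass is at most 2, and the $s$-gale that Observation 3.1 associates with this measure is at least $2^r$ on $B_r$. Thus $s\in\mathcal G(X)$.

Conversely, let $d$ be an $s$-gale with $X\subseteq S^\infty[d]$, and let $t>s$. The prefix-minimal members of $\{w\mid |w|\ge k,\ d(w)\ge1\}$ cover $X$, so

$$H^t_k(X)\le\sum_{|w|\ge k}2^{-t|w|}d(w)=d(\lambda)\sum_{n\ge k}2^{(s-t)n}.$$

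This tends to 0 as $k\to\infty$, so $H^t(X)=0$. □

Summing one length at a time, at the cost of passing from $s$ to $t$, is the device behind the entropy-rate descriptions of dimension in Staiger [18] and Hitchcock [8]. It takes the place of the Kraft inequality in [13].

## 4 Greedy Choice in Complexity Classes

**Definition.** *Let $X\subseteq\mathbf C$.*

1. *$\dim_\Delta(X)$ is the infimum of the $s\ge0$ such that $X\subseteq S^\infty[d]$ for some $\Delta$-computable $s$-gale $d$.*
2. *$\dim(X\mid R(\Delta))=\dim_\Delta(X\cap R(\Delta))$.*

The following facts are immediate from this definition and Theorem 3.2.

**Observations 4.1.**

1. *Both dimensions are monotone in $X$.*
2. *If $\Delta\subseteq\Delta'$, then $\dim(X\mid R(\Delta'))\le\dim_\Delta(X)$.*
3. *$\dim(X\mid\mathbf C)=\dim_H(X)$.*

Our only diagonalization is the next lemma. Its conclusion allows linear growth, so rounding errors can simply be left to accumulate.

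**Lemma 4.2.** *Let $\Phi:\{0,1\}^*\to[0,\infty)$ be $\Delta$-computable, and assume that*
$$\min\{\Phi(w0),\Phi(w1)\}\le\Phi(w)+\tfrac12$$
*for all $w$. Then some $A\in R(\Delta)$ satisfies $\Phi(w)\le\Phi(\lambda)+|w|$ for all $w\sqsubseteq A$.*

***Proof:*** Compute $\Phi(w0)$ and $\Phi(w1)$ to within $\frac14$, and let $\delta(w)$ be the extension with the smaller computed value, taking $w0$ in case of a tie. Then $\delta$ is a constructor in $\Delta$, and $\Phi(\delta(w))\le\Phi(w)+1$. Let $A$ be its result. □

## 5 Frequency in Exponential Time

For $\alpha\in[0,1]$, let

$$\mathrm{FREQ}(\alpha)=\Big\{A\ \Big|\ \lim_{w\sqsubseteq A}\tfrac{\#(1,w)}{|w|}=\alpha\Big\},\qquad
\mathrm{FREQ}(\le\alpha)=\Big\{A\ \Big|\ \liminf_{w\sqsubseteq A}\tfrac{\#(1,w)}{|w|}\le\alpha\Big\}.$$

The binary entropy is $\mathcal H(\alpha)=\alpha\log\frac1\alpha+(1-\alpha)\log\frac1{1-\alpha}$, extended continuously by $\mathcal H(0)=\mathcal H(1)=0$. For $\beta\in(0,1)$, define

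$$\nu_\beta(w)=\beta^{\#(1,w)}(1-\beta)^{\#(0,w)},\qquad D_\beta(w)=\#(1,w)-\beta|w|.$$

Substituting $\#(1,w)=\beta|w|+D_\beta(w)$ and $\#(0,w)=(1-\beta)|w|-D_\beta(w)$ gives the identity

$$\log\frac1{\nu_\beta(w)}=\mathcal H(\beta)|w|+D_\beta(w)\log\frac{1-\beta}{\beta}.\tag{5.1}$$

We begin with the upper bound, using the same gale as [13].

**Lemma 5.1.** *If $\alpha\in[0,\frac12]$, then $\dim_{\mathrm p}(\mathrm{FREQ}(\le\alpha))\le\mathcal H(\alpha)$.*

***Proof:*** Let $s>\mathcal H(\alpha)$ with $2^s$ rational. Choose a positive rational $\beta\in[\alpha,\frac12]$ with $\mathcal H(\beta)<s$. Then $d(w)=2^{s|w|}\nu_\beta(w)$ is a p-computable $s$-gale. If $A\in\mathrm{FREQ}(\le\alpha)$, then $\liminf_{w\sqsubseteq A}D_\beta(w)/|w|\le0$. Since $\log\frac{1-\beta}\beta\ge0$, identity (5.1) gives

$$\limsup_{w\sqsubseteq A}\frac{\log d(w)}{|w|}\ge s-\mathcal H(\beta)>0,$$

so $A\in S^\infty[d]$. □

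The lower bound is the central argument of the paper.

**Lemma 5.2.** *If $\alpha\in(0,1)$ is $\Delta$-computable, then $\dim(\mathrm{FREQ}(\alpha)\mid R(\Delta))\ge\mathcal H(\alpha)$.*

***Proof:*** Let $d$ be a $\Delta$-computable $s$-gale with $s<\mathcal H(\alpha)$. We find a language in $\mathrm{FREQ}(\alpha)\cap R(\Delta)$ on which $d$ is bounded. Fix $t\in[s,\mathcal H(\alpha))$ with $2^t$ rational, write $D=D_\alpha$, and let

$$\Phi(w)=\frac{d(w)}{2^{t|w|}\nu_\alpha(w)}+D(w)^2.$$

For every $w$,

$$\begin{aligned}
(1-\alpha)\Phi(w0)+\alpha\Phi(w1)
&=\frac{d(w0)+d(w1)}{2^{t(|w|+1)}\nu_\alpha(w)}+(1-\alpha)(D(w)-\alpha)^2+\alpha(D(w)+1-\alpha)^2\\
&=\frac{2^{s-t}d(w)}{2^{t|w|}\nu_\alpha(w)}+D(w)^2+\alpha(1-\alpha)\\
&\le\Phi(w)+\tfrac14 .
\end{aligned}$$

Hence $\min\{\Phi(w0),\Phi(w1)\}\le\Phi(w)+\frac14$.

The function $\Phi$ is $\Delta$-computable by direct substitution. Indeed, if $n=|w|$ and $k=\#(1,w)$, then $\Phi(w)$ is the value at $(x,y)=(d(w),\alpha)$ of

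$$x\,2^{-tn}y^{-k}(1-y)^{k-n}+(k-yn)^2.$$

Since $d(w)\le2^{sn}d(\lambda)$, the partial derivatives of this expression have absolute value at most $2^{O(n+1)}$ when $|x-d(w)|\le1$ and $y\in[\frac\alpha2,\frac{1+\alpha}2]$. So $r+O(n+1)$ bits of precision in $d(w)$ and $\alpha$ give $\Phi(w)$ to within $2^{-r}$.

By Lemma 4.2 there is a language $A\in R(\Delta)$ whose prefix $w$ of each length $n$ satisfies $\Phi(w)\le d(\lambda)+n$. Both terms of $\Phi$ are nonnegative, so each obeys this bound. The second term gives $D(w)=O(\sqrt n)$, whence $A\in\mathrm{FREQ}(\alpha)$. The first term and (5.1) then give

$$d(w)\le(d(\lambda)+n)\,2^{tn}\nu_\alpha(w)\le2^{(t-\mathcal H(\alpha))n+O(\sqrt n)},$$

which tends to 0. □

**Theorem 5.3** (Lutz [13, Theorem 5.3]).

1. *If $\alpha\in[0,1]$ is $\Delta$-computable, then $\dim(\mathrm{FREQ}(\alpha)\mid R(\Delta))=\mathcal H(\alpha)$.*
2. *If $\alpha\in[0,\frac12]$, then $\dim(\mathrm{FREQ}(\le\alpha)\mid R(\Delta))=\mathcal H(\alpha)$.*

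***Proof:*** For $\alpha\le\frac12$, both upper bounds follow from Lemma 5.1 and Observations 4.1. Interchanging the bits 0 and 1 shows that $\mathrm{FREQ}(\alpha)$ and $\mathrm{FREQ}(1-\alpha)$ have the same p-dimension, which gives the upper bound in part 1 for $\alpha>\frac12$.

The lower bounds are trivial when $\mathcal H(\alpha)=0$. Otherwise, the lower bound in part 1 is Lemma 5.2. For part 2, apply Lemma 5.2 to $\mathrm{FREQ}(\beta)\subseteq\mathrm{FREQ}(\le\alpha)$, where $\beta\in(0,\alpha]$ is rational, and let $\beta\to\alpha$. □

The choices $\Delta=\mathrm p$ and $\Delta=\mathrm p_2$ give the results in E and $\mathrm E_2$. The choice $\Delta=\mathrm{all}$ gives the classical dimension formulas of Besicovitch [2] and Eggleston [4].

The ingredients of Lemma 5.2 have a long history. Comparison with a Bernoulli measure is Billingsley's method [3]. Greedy descent is the method of conditional expectations [5], and it underlies measure conservation in [12]. The process $D_\alpha(w)^2-\alpha(1-\alpha)|w|$ is the classical variance martingale, familiar in game-theoretic probability [17]. The closest precedent we know is due to Miyabe and Takemura [15], who construct a path obeying a probability law by playing against the opponent's strategy combined with an auxiliary strategy that forces the law. Here the auxiliary strategy is replaced by a bare square. Its upward drift is harmless, because a polynomial factor in the capital has no effect on dimension.

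## 6 Circuit Size in Exponential Space

Circuits are built from constants, NOT gates, and binary AND and OR gates. Inputs are not counted as gates. The proofs are unchanged if further gate types of fan-in at most two are allowed. A language belongs to $\mathrm{SIZE}(f)$ if, for all but finitely many $n$, its truth table at length $n$ is computed by a circuit with at most $f(n)$ gates.

For the upper bound we encode circuits at a cost of about $n$ bits per gate.

**Lemma 6.1.** *There are a constant $c$ and, for each $n$, a prefix-free code for $n$-input circuits, uniformly decodable in polynomial time, with the following property. Every circuit with $t\le2^n-n$ gates is equivalent to one whose codeword has at most $(t+1)(n+c)$ bits.*

***Proof:*** Traverse the circuit depth first from its output. Number the inputs first, and then the gates in order of first visit. On first reaching a gate, write 0 and the type of the gate, and then process its arguments in order. On reaching an input or a previously visited gate, write 1 and its $n$-bit number. The gate types determine the numbers of arguments, so a reader can rebuild the visited circuit and recognize the end of the codeword.

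If $g\le t$ gates are visited, then there are at most $2g+1$ arrivals at nodes, and $g$ of them are first visits to gates. The codeword therefore consists of at most $g+1$ numbers and $O(g+1)$ other bits. □

**Lemma 6.2.** *If $\alpha\in[0,1]$, then $\dim_{\mathrm{pspace}}(\mathrm{SIZE}(\alpha\frac{2^n}n))\le\alpha$.*

***Proof:*** Let $\alpha<a<s$ with $a$ and $2^s$ rational. Generate a random language by tossing a fair coin independently for each length $n$.

- On heads, choose the truth table uniformly at random.
- On tails, draw $\lceil a2^n\rceil$ random bits. If they begin with the codeword of an $n$-input circuit, use its truth table. Otherwise use the all-zero table.

Let $\mu$ be the resulting distribution, and let $d(w)=2^{s|w|}\mu(\mathbf C_w)$. The first $m$ bits of the language are computed in time polynomial in $m$ from $O(m)$ random bits. Enumerating these random bits computes the $s$-gale $d$ in polynomial space.

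Let $A\in\mathrm{SIZE}(\alpha\frac{2^n}n)$. Each table of $A$ has positive probability. For large $n$, Lemma 6.1 gives its table at length $n$ a codeword of at most $(\alpha\frac{2^n}n+1)(n+c)\le a2^n$ bits, so this table has probability at least $2^{-a2^n-1}$. Hence the prefix $w\sqsubseteq A$ of length $2^n-1$ satisfies

$$d(w)\ge2^{(s-a)|w|-n-O(1)},$$

and $A\in S^\infty[d]$. □

For the lower bound we show conversely that one gate can account for about $n$ bits of information.

**Lemma 6.3.** *Fix $\beta\in(0,1)$. For large $n$, every table $u\in\{0,1\}^{2^n}$ is computed by a circuit whose number of gates is at most*
$$\frac{\log(1/\nu_\beta(u))}{n-9\log n}+O\Big(\frac{2^n}{n^2}\Big).$$

***Proof:*** Put $\ell=n-9\log n>0$, $k=\lceil2\log n\rceil$, and $K=2^k$, so that $n^2\le K<2n^2$. Arrange $u$ in rows of length $K$. The first $n-k$ variables select a row, and the last $k$ select a column. Cut each row from left to right into *phrases*, ending a phrase as soon as its $\nu_\beta$-probability is at most $2^{-\ell}$ or the row ends. Since $\nu_\beta$ is multiplicative, the total number of phrases is at most

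$$\frac{\log(1/\nu_\beta(u))}{\ell}+\frac{2^n}K.\tag{6.1}$$

Deleting the last bit of a phrase leaves a string of length less than $K$ and probability greater than $2^{-\ell}$. There are at most $2^\ell$ such strings of each length, so there are at most $2K2^\ell$ distinct phrases. For each distinct phrase and each starting column at which it occurs, build the function of the last $k$ variables that agrees with the phrase in those columns and is 0 elsewhere. In disjunctive normal form each such function costs $O(kK)$ gates, so together they cost $O(kK^32^\ell)=O(2^n/n^2)$.

Each row is the OR of the functions for its phrases, so (6.1) bounds the number of further gates needed to compute all the rows. Finally, a binary tree of selectors $(x_i\wedge g)\vee(\neg x_i\wedge h)$ picks out the correct row, using $O(2^n/K)=O(2^n/n^2)$ gates. □

**Corollary 6.4.** *If $\beta\in(0,1)$ and $\mathcal H(\beta)<\alpha$, then $\mathrm{FREQ}(\beta)\subseteq\mathrm{SIZE}(\alpha\frac{2^n}n)$.*

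***Proof:*** Let $u$ be the table at length $n$ of a language $A\in\mathrm{FREQ}(\beta)$, and let $w\sqsubseteq A$ be the prefix preceding it. Then $D_\beta(u)=D_\beta(wu)-D_\beta(w)=o(2^n)$. By (5.1) and Lemma 6.3, $u$ has a circuit with at most $(\mathcal H(\beta)+o(1))\frac{2^n}n$ gates. □

**Theorem 6.5.** *For every $\alpha\in[0,1]$ and every $\Delta$,*
$$\dim(\mathrm{SIZE}(\alpha\tfrac{2^n}n)\mid R(\Delta))\ge\alpha,$$
*with equality if $\mathrm{pspace}\subseteq\Delta$. In particular (Lutz [13, Theorem 6.5]),*
$$\dim(\mathrm{SIZE}(\alpha\tfrac{2^n}n)\mid\mathrm{ESPACE})=\dim_H(\mathrm{SIZE}(\alpha\tfrac{2^n}n))=\alpha.$$

***Proof:*** The lower bound is trivial for $\alpha=0$. For $\alpha>0$, Corollary 6.4 and Lemma 5.2 show that the dimension is at least $\mathcal H(\beta)$ for every rational $\beta\in(0,1)$ with $\mathcal H(\beta)<\alpha$. These values have supremum $\alpha$. The remaining assertions follow from Lemma 6.2 and Observations 4.1. □

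The code in Lemma 6.1 is essentially the stack-program encoding of Frandsen and Miltersen [6], and gales that count short descriptions are studied in [9]. The relation between entropy and circuit size behind Corollary 6.4 is due to Lupanov [11] and Pippenger [16]. Our proof of Lemma 6.3 combines Lupanov's idea of precomputing all short pieces of a table [10] with Tunstall's variable-to-fixed-length parsing [19]. What we add is the use of this relation to derive the circuit theorem from the frequency theorem.

## References

[1] K. B. Athreya, J. M. Hitchcock, J. H. Lutz, and E. Mayordomo. Effective strong dimension in algorithmic information and computational complexity. *SIAM Journal on Computing*, 37:671–705, 2007. arXiv:cs/0211025.

[2] A. S. Besicovitch. On the sum of digits of real numbers represented in the dyadic system. *Mathematische Annalen*, 110:321–330, 1935.

[3] P. Billingsley. *Ergodic Theory and Information*. Wiley, 1965.

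[4] H. G. Eggleston. The fractional dimension of a set defined by decimal properties. *Quarterly Journal of Mathematics*, 20:31–36, 1949.

[5] P. Erdős and J. L. Selfridge. On a combinatorial game. *Journal of Combinatorial Theory, Series A*, 14:298–301, 1973.

[6] G. S. Frandsen and P. B. Miltersen. Reviewing bounds on the circuit size of the hardest functions. *Information Processing Letters*, 95:354–357, 2005.

[7] X. Gu and J. H. Lutz. Dimension and relative frequencies. arXiv:cs/0703085, 2007.

[8] J. M. Hitchcock. Correspondence principles for effective dimensions. In *Proceedings of the 29th International Colloquium on Automata, Languages, and Programming*, pages 561–571, 2002.

[9] J. M. Hitchcock, A. Sekoni, and H. Shafei. Counting martingales for measure and dimension in complexity classes. arXiv:2508.07619, 2025.

[10] O. B. Lupanov. A method of circuit synthesis. *Izvestiya VUZ, Radiofizika*, 1:120–140, 1958.

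[11] O. B. Lupanov. On an approach to the synthesis of control systems: the principle of local coding. *Problemy Kibernetiki*, 14:31–110, 1965.

[12] J. H. Lutz. Almost everywhere high nonuniform complexity. *Journal of Computer and System Sciences*, 44:220–258, 1992.

[13] J. H. Lutz. Dimension in complexity classes. *SIAM Journal on Computing*, 32:1236–1259, 2003. Theorem numbers refer to arXiv:cs/0203016.

[14] J. H. Lutz. The dimensions of individual strings and sequences. *Information and Computation*, 187:49–79, 2003.

[15] K. Miyabe and A. Takemura. Derandomization in game-theoretic probability. arXiv:1402.5513, 2014.

[16] N. Pippenger. Information theory and the complexity of Boolean functions. *Mathematical Systems Theory*, 10:129–167, 1977.

[17] G. Shafer and V. Vovk. *Probability and Finance: It's Only a Game!* Wiley, 2001.

[18] L. Staiger. Kolmogorov complexity and Hausdorff dimension. *Information and Computation*, 103:159–194, 1993.

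[19] B. P. Tunstall. *Synthesis of Noiseless Compression Codes*. PhD thesis, Georgia Institute of Technology, 1967.
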